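\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fm}{{\mathfrak m}}

\title[The Povzner Equation on Lipschitz Domains]{The Exponential $H$-Theorem for the Povzner Equation on Lipschitz Domains and a Time-Integrated Cercignani Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
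\subjclass[2020]{35Q20, 35B40, 82C40, 26D10.}

\begin{abstract}
We prove that the solutions of the Povzner equation in a bounded Lipschitz domain with specular reflection converge exponentially fast, in relative entropy, to a possibly rotating Maxwellian. The initial datum is only required to have finite entropy and finite fourth moment. In particular, it may be large and contain vacuum, and the domain need not be convex. We deduce this result from a time-integrated form of Cercignani's inequality, which rests on a nonlocal Korn-type inequality for the entropy production. The rate depends only on the domain, the collision kernel and the equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

Consider a gas enclosed in a bounded domain $\Omega\subset\R^d$, $d\ge2$, and let $f(t,x,v)\ge0$ be its density in the phase space $X=\Omega\times\R^d$. In kinetic theory, $f$ solves
\begin{equation}\label{eq:kinetic}
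\partial_tf+v\cdot\nabla_xf=Q(f),\qquad f(0)=f_0,
\end{equation}
where $Q$ accounts for collisions. A perfectly elastic wall with outer normal $\nu$ is described by the \emph{specular reflection} condition
\begin{equation}\label{eq:specular}
f(t,x,v)=f(t,x,v-2(v\cdot\nu)\nu),\qquad x\in\partial\Omega.
\end{equation}
Let $M$ be the Maxwellian with the same conserved quantities as $f_0$. Boltzmann's $H$-theorem states that the relative entropy
\[
H(f|M)=\int_X\Big(f\log\frac fM-f+M\Big)
\]
decreases in time. Its rate of decrease $D(f)$ is called the \emph{entropy production}. We say that the \emph{exponential $H$-theorem} holds if
\begin{equation}\label{eq:expH}
H(f(t)|M)\le Ce^{-\lambda t}H(f_0|M)\qquad\forall t\ge0.
\end{equation}
This would follow from Cercignani's inequality $D(f)\ge\lambda H(f|M)$, which is however false, for two reasons. For hard spheres it fails already in the spatially homogeneous case, because of large velocities \cite{BC}. Moreover, $D$ vanishes on every function $\rho(x)e^{-|v|^2/2}$, so that collisions alone do not see the spatial density.

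For the Boltzmann equation the following is known. Compactness arguments show that large renormalized solutions approach the set of Maxwellians, with no rate \cite{De90,Li}. Desvillettes and Villani \cite{DV} obtained decay faster than any power of $t$, also for specular walls (see \cite{Vi} for domains with rotational symmetry), and on the torus the decay is exponential \cite{GMM}. These rates are \emph{conditional}: the solution is assumed to satisfy uniform smoothness bounds that have not been proved for general data. A recent variant that asks for less regularity is given in \cite{Lee}. Unconditional exponential rates are known for spatially homogeneous hard spheres \cite{Mo} and for data close to equilibrium. For the latter with specular walls we refer to \cite{Guo,KL,DKL}, which deal with smooth convex domains.

The difficulty of multiplying two densities at the same point led Morgenstern \cite{Mor} and Povzner \cite{Po} to let particles at \emph{different} points collide. In Povzner's model, two particles in the states $z=(x,v)$ and $z_*=(y,w)$ exchange the components of their velocities along the line of centres,
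\begin{equation}\label{eq:collision}
v'=v+((w-v)\cdot n)n,\qquad w'=w-((w-v)\cdot n)n,\qquad n=\frac{y-x}{|y-x|},
\end{equation}
and the collision operator is
\begin{equation}\label{eq:Q}
Q(f)(x,v)=\int_Xk(x,y)\,|(w-v)\cdot n|\,\big(f(x,v')f(y,w')-f(x,v)f(y,w)\big)\,dz_*.
\end{equation}
We assume that $k$ is measurable and symmetric and that, for some $k_0,k_1,r_0>0$,
\begin{equation}\label{eq:k}
k_0\mathbf 1_G\le k\le k_1,\qquad G=\{(x,y):\ |x-y|<r_0,\ [x,y]\subset\Omega\}.
\end{equation}
Thus the range of the interaction may be arbitrarily short, and particles need not interact across the wall.

Global well-posedness for large data goes back to \cite{Po}. Particle approximations and the fluid limit are studied in \cite{LP}, and stationary boundary value problems in \cite{AN,Pa}. We refer to \cite{CCG} for a comparison of \eqref{eq:Q} with the operators of Enskog type, and to \cite{EH} for a variant in which $n$ is independent of the positions. Since here large solutions do exist, it is natural to ask whether the conditional theory can be made unconditional. We are not aware of any rate of convergence for large solutions of \eqref{eq:kinetic}, \eqref{eq:specular}, \eqref{eq:Q}, even in a ball.

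Our main result, Theorem \ref{thm:main}, is that \eqref{eq:expH} holds on \emph{every} bounded Lipschitz domain and for \emph{every} datum with finite entropy and finite fourth moment. The rate $\lambda$ depends only on $\Omega$, $k$ and $M$, and the constant $C$ depends in addition only on a bound for the initial entropy.

One could try to verify the hypotheses of \cite{DV}, but specular reflection on a rough wall does not propagate smoothness. One could also try to follow the spectral method of \cite{Mo,GMM}, which relies on the regularizing effect of iterated collisions. However, for given $x$ and $y$ the collision \eqref{eq:collision} acts in a single direction, and there is no usable description of the trajectories between collisions. We therefore take another route, and show that Cercignani's inequality becomes true after an integration in time:
\[
\int_0^4D(f(t))\,dt\ge\min\{\delta,\kappa H(f_0|M)\}.
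\]
Korn's inequality entered this subject in \cite{DV02,DV}, where it is applied to the transport term. In Povzner's model it is the collision term that controls the velocity field $b$, up to a rigid motion, through the nonlocal strain $(b(y)-b(x))\cdot n$. The remaining part of the entropy is carried by fast particles and by concentrations. We bound the former with a weighted entropy, and the latter by following both outgoing particles through three collisions.

\section{An inequality for the Gaussian measure}

The coercivity of the collision operator will come from a property of the Gaussian measure, which we isolate in this section. Given a unit vector $n$, we write $v=v_nn+v_\perp$ with $v_\perp\perp n$, and we say that a function $\phi$ \emph{splits along} $n$ if $\phi(v)=\phi_1(v_n)+\phi_2(v_\perp)$. The first lemma is a form of the classical characterization of the Maxwellian by the independence of its components.

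\begin{lemma}\label{lemma:split}
If $\phi\in C^\infty(\R^d)$ splits along every $n$ in a subset of the sphere of positive measure, then $\phi(v)=a+b\cdot v+c|v|^2$.
\end{lemma}
\begin{proof}
Each of these $n$ is an eigenvector of $\nabla^2\phi(v)$. The unit eigenvectors of a symmetric matrix form a null set unless the matrix is scalar, so $\nabla^2\phi$ is scalar at each point. Its diagonal entry is constant, because $\partial_j\partial_i^2\phi=\partial_i(\partial_i\partial_j\phi)=0$ for $i\ne j$.
\end{proof}

Let $\gamma$ be the standard Gaussian density. In $L^2(\gamma)$ we denote by $E_n$ and $E_n^\perp$ the conditional expectations given $v_n$ and $v_\perp$, by $E_0=E_nE_n^\perp$ the mean, and by $P$ the orthogonal projection onto the span of $1,v_1,\dots,v_d,|v|^2$. The kernel of the orthogonal projection
\[
I_n=(1-E_n)(1-E_n^\perp)=1+E_0-E_n-E_n^\perp
\]
consists of the functions that split along $n$.

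\begin{lemma}\label{lemma:gauss}
Let $\Gamma$ be a spherical cap. There is a constant $C$, depending only on $d$ and the aperture of $\Gamma$, such that
\[
\|\phi-P\phi\|_{L^2(\gamma)}^2\le C\int_\Gamma\|I_n\phi\|_{L^2(\gamma)}^2\,dn\qquad\forall\phi\in L^2(\gamma).
\]
\end{lemma}
\begin{proof}
Normalize $dn$ to be a probability on $\Gamma$ and let $T=\int_\Gamma I_n\,dn$. All the operators above preserve the space of Hermite polynomials of degree $j$. If we identify this space with the symmetric $j$-tensors and write $\pi_n=n\otimes n$, then $E_n=\pi_n^{\otimes j}$ and $E_n^\perp=(1-\pi_n)^{\otimes j}$. Hence, on this space,
\[
\Big\|\int_\Gamma E_n^\perp\,dn\Big\|^d=\Big\|\Big(\int_\Gamma E_n^\perp\,dn\Big)^d\Big\|\le\int_{\Gamma^d}\|(1-\pi_{n_1})\cdots(1-\pi_{n_d})\|^j\,dn_1\cdots dn_d.
\]
The last norm is less than one whenever $n_1,\dots,n_d$ span $\R^d$, so the right-hand side tends to zero as $j\to\infty$. The same argument applies to $E_n$. Consequently $T\ge\frac12$ in all degrees $j\ge j_0$, for some $j_0>2$. The polynomials of degree less than $j_0$ form a finite-dimensional space, and by Lemma \ref{lemma:split} the kernel of $T$ on this space is the range of $P$.
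\end{proof}

\section{Domains and billiards}

From now on $\Omega$ is a bounded Lipschitz domain, that is, a bounded connected open set which near each boundary point lies on one side of a Lipschitz graph. We will use the following form of the cone condition. There are $\delta_0\in(0,r_0)$, $c_0>0$ and spherical caps $\Gamma(x)$, all of the same aperture and constant on the pieces of a finite measurable partition of $\Omega$, such that
\begin{equation}\label{eq:cone}
\dist(x+s\omega,\R^d\setminus\Omega)\ge c_0s\qquad\text{for }x\in\Omega,\ \omega\in\Gamma(x),\ 0<s\le\delta_0.
\end{equation}
In particular, $(x,x+s\omega)\in G$.

The classical construction of the billiard flow \cite[Chapter 6]{CFS} works in such a domain. Indeed, by the area formula, almost every line meets $\partial\Omega$ at finitely many points, at which $\nu$ exists and the crossing is transversal. Moreover, if we describe $z\in X$ by either endpoint of its chord and by the flight time, then
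\begin{equation}\label{eq:santalo}
dz=|v\cdot\nu|\,dS\,dv\,dt.
\end{equation}
Thus the map from one reflection to the next preserves $|v\cdot\nu|\,dS\,dv$, which is finite on bounded sets of velocities. By Poincar\'e recurrence, almost every trajectory has finitely many reflections in finite time. We obtain a flow $\Phi_t$, defined almost everywhere on $X$, which preserves $dz$ and $|v|$. The operators $S_tg=g\circ\Phi_{-t}$ form a strongly continuous group of isometries of $L^1(X)$ and $L^2(X)$.

Let $RM$ be the space of infinitesimal rigid motions $b(x)=Bx+b_0$, with $B$ skew-symmetric, and let $RM_\Omega$ consist of those with $b\cdot\nu=0$ a.e.\ on $\partial\Omega$. We set
\begin{align*}
\cI&=\{a+b(x)\cdot v+c|v|^2:\ a,c\in\R,\ b\in RM_\Omega\},\\
\cN&=\{a(x)+b(x)\cdot v+c|v|^2:\ a\in L^2(\Omega),\ b\in RM,\ c\in\R\}.
\end{align*}
The elements of $\cI$ are invariant under $S_t$.

\begin{definition}
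An \textbf{equilibrium} is a function $M=e^\chi$, where $\chi\in\cI$ and $c<0$.
\end{definition}

Unless $\Omega$ has a rotational symmetry, $RM_\Omega=\{0\}$ and $M$ is a uniform Maxwellian at rest.

Let $X_1=\Omega\times\{|v|<1\}$, and let $\dist_1$ be the distance in $L^2(X_1)$. The next two lemmas show that transport tells $\cI$ apart from the rest of $\cN$. Observability estimates of this kind are familiar in linear kinetic theory \cite{Guo,HKL}.

\begin{lemma}\label{lemma:invariants}
Let $\phi=a(x)+b(x)\cdot v+c|v|^2$, with $a$ measurable, $b\in RM$ and $c\in\R$. Suppose that, for a.e.\ $t\in(0,\frac12)$, $S_t\phi$ agrees on $X_1$ with a function $a_t(x)+b_t(x)\cdot v+c_t|v|^2$ of the same kind. Then $\phi\in\cI$.
\end{lemma}
\begin{proof}
Fix such a $t$. For a.e.\ $(x,v)\in X_1$ with $t|v|<\dist(x,\partial\Omega)$ we have
\[
a(x-tv)+b(x)\cdot v+c|v|^2=a_t(x)+b_t(x)\cdot v+c_t|v|^2.
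\]
Freezing $x$, we see that $a$ agrees a.e.\ with a polynomial locally, and therefore in all of $\Omega$. Comparing the terms that are linear in $v$ gives $b_t=b-t\nabla a$. Hence $\nabla^2a$ is both symmetric and skew-symmetric, so $\nabla a$ is a constant vector $p$, and $S_t\phi=\phi-tp\cdot v$ on $X_1$.

It follows that $\phi-tp\cdot v$ is constant along almost every trajectory in $X_1$, for $0<t<\frac12$. Its jump at a reflection is $-2(v\cdot\nu)(b-tp)\cdot\nu$, so by \eqref{eq:santalo} we have $b\cdot\nu=p\cdot\nu=0$ a.e.\ on $\partial\Omega$. Finally, $|p|^2|\Omega|=\int_{\partial\Omega}(p\cdot x)(p\cdot\nu)\,dS=0$.
\end{proof}

\begin{lemma}\label{lemma:observ}
There is a constant $C$ such that
\[
\dist_1(\phi,\cI)^2\le C\int_0^1\dist_1(S_t\phi,\cN)^2\,dt\qquad\forall\phi\in L^2(X_1).
\]
\end{lemma}
\begin{proof}
It is enough to prove the inequality for $\phi\in\cN$, with the integral taken over $(0,\frac12)$. Indeed, for a general $\phi$ we may choose $s\in(0,\frac12)$ at which the integrand is at most twice the integral, and apply that case to the projection of $S_s\phi$ onto $\cN$.

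Suppose that it fails. Then there are unit vectors $\phi_j=a_j+b_j\cdot v+c_j|v|^2\in\cN$, orthogonal to $\cI$, such that $S_t\phi_j=\psi_j(t)+e_j(t)$, with $\psi_j(t)\in\cN$ and $e_j\to0$ in $L^2((0,\frac12)\times X_1)$. Let $\tau=\min\{\delta_0,\frac12\}$. By \eqref{eq:cone},
\[
\phi_j(x,v)=(\psi_j+e_j)(t,x+tv,v)\qquad\text{if }\tfrac\tau2<t<\tau,\quad|v|<1,\quad\tfrac v{|v|}\in\Gamma(x).
\]
Let us average this identity over these $t$ and $v$. On the left we get $a_j(x)$ plus a linear function of $(b_j,c_j)$, which is a bounded sequence in a finite-dimensional space. The average of $e_j$ tends to zero in $L^2(\Omega)$. After the change of variables $y=x+tv$, the average of $\psi_j$ is obtained by applying integral operators with bounded kernels to its coefficients, which are bounded in $L^2((0,\frac12)\times\Omega)$. These operators are compact, so a subsequence of $\phi_j$ converges strongly. The limit is a unit vector of $\cN$, orthogonal to $\cI$, that satisfies the hypothesis of Lemma \ref{lemma:invariants}. This is a contradiction.
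\end{proof}

\section{Some preliminary results on the collision operator}

We write $\jv=(1+|v|^2)^{1/2}$ and $\|g\|_s=\int_X\jv^s|g|$. For a function $g$ on $X$, the symbols $g,g_*,g',g_*'$ stand for its values at $(x,v)$, $(y,w)$, $(x,v')$, $(y,w')$, and
\[
[g]=g'+g_*'-g-g_*,\qquad F=ff_*,\qquad F'=f'f_*',\qquad J=k(x,y)|(w-v)\cdot n|.
\]
Unmarked integrals are taken over $X$, or over $X\times X$ when both particles appear. We split $Q=Q^+-Lf$, where $Q^+=\int_XJF'\,dz_*$ and $L=\int_XJf_*\,dz_*$.

For fixed $x$ and $y$, the map $(v,w)\mapsto(v',w')$ is an orthogonal involution that preserves $J$. Therefore
\begin{equation}\label{eq:weak}
\int Q(f)\phi=\int JF(\phi'-\phi)=\frac12\int JF[\phi].
\end{equation}
Since $(b(y)-b(x))\cdot n=0$ for $b\in RM$, we have $[\phi]=0$ for $\phi\in\cN$. In particular, $MM_*=M'M_*'$ for every equilibrium. If $m=\jv^s$ with $s\ge2$, conservation of energy gives $m'+m_*'\le(\jv^2+\jw^2)^{s/2}$, and hence Povzner's inequality
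\begin{equation}\label{eq:povzner}
J[m]\le C_s\big(\jv^s\jw+\jv\jw^s\big).
\end{equation}

\begin{definition}
A \textbf{solution} is a nonnegative $f\in C([0,\infty);L^1(X))$ of mass one, with $\|f(t)\|_4$ locally bounded, such that $f(t)=S_tf_0+\int_0^tS_{t-s}Q(f(s))\,ds$.
\end{definition}

Other values of the mass are covered by rescaling $k$. Along almost every trajectory, $t\mapsto f(t,\Phi_tz)$ is absolutely continuous with derivative $Q$. So, if $M$ is an equilibrium, $\beta\in C^1$ has bounded derivative and $\|f\|_{s+1}$ is locally bounded, then
\begin{equation}\label{eq:chain}
\frac d{dt}\int\jv^sM\beta(f/M)=\int\jv^s\beta'(f/M)\,Q.
\end{equation}
The following proposition is proved as in the classical theory \cite{Po,Ar}.

\begin{proposition}\label{prop:existence}
Let $f_0\ge0$ have mass one and $\|f_0\|_4<\infty$.
\begin{enumerate}
\item There is a unique solution with datum $f_0$, and $\|f(t)\|_s\le e^{Ct}\|f_0\|_s$ for $s\ge2$, where $C$ depends on $s$, $k_1$ and $\|f_0\|_2$. Any two solutions satisfy
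\[
\|f(t)-\tilde f(t)\|_2\le\|f_0-\tilde f_0\|_2\exp\Big(C\int_0^t\|f+\tilde f\|_3\Big).
\]
\item There is a unique equilibrium $M$ with $\int(f(t)-M)\chi=0$ for all $\chi\in\cI$ and $t\ge0$. We call it the equilibrium of $f_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q_N$ be the operator with kernel $J_N=\min\{J,N\}$. It is a bounded quadratic map for each norm $\|\cdot\|_s$, and $Q_N(g)+Ng\ge0$ if $g\ge0$ has mass one. Picard iteration thus gives a local nonnegative solution $f_N$. It conserves mass and energy, and \eqref{eq:weak} and \eqref{eq:povzner} give the moment bounds, so it is global. For $N\le N'$ put $g=f_N-f_{N'}$, $\Sigma=f_N+f_{N'}$ and $m=\jv^2$. Since $g\,[m\operatorname{sign}g]\le2|g|m_*$ and $J-J_N\le J^2/N$, we have
\[
\frac d{dt}\|g\|_2\le\int J|g|\Sigma_*m_*+\frac CN\|\Sigma\|_4^2\le C\|\Sigma\|_3\|g\|_2+\frac CN\|\Sigma\|_4^2.
\]
Hence $f_N$ converges to a solution. The same estimate without truncation gives stability and uniqueness.

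The integrals $\int f(t)\chi$ are constant by \eqref{eq:weak}. The function $\chi\mapsto\int e^\chi-\int f_0\chi$ is convex and lower semicontinuous on $\cI$, and it is finite exactly on the open set $\{c<0\}$. It tends to $+\infty$ along every half-line, because a nonzero $\chi\in\cI$ is either negative a.e.\ or positive on a set of positive measure. So it has a minimizer $\chi$, and $M=e^\chi$ has the required property. If $M_1$ and $M_2$ both have it, then $\int(M_1-M_2)\log(M_1/M_2)=0$, whence $M_1=M_2$.
\end{proof}

In what follows we fix an equilibrium $M$ of mass one and consider only solutions whose equilibrium is $M$. Unless otherwise stated, constants depend only on $\Omega$, $k$ and $M$. Notice that $\|f\|_2=\|M\|_2$, and so $L\le C\jv$. With $\eta(\sigma)=\sigma\log\sigma-\sigma+1$, we define
\[
h=M\eta(f/M),\qquad r=\sqrt f-\sqrt M,\qquad H_s=\|h\|_s,\qquad W_s=\|r^2\|_s.
\]
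Thus $H_0=H(f|M)$. We have $r^2\le h$ and $r^2\le|f-M|\le2\sqrt M|r|+r^2$. The entropy production is
\[
D=\frac12\int J\,\Psi(F,F'),\qquad\Psi(a,b)=a\log\frac ab-a+b\ge(\sqrt a-\sqrt b)^2.
\]
We call a solution \emph{regular} if $\|f_0\|_s<\infty$ for every $s$ and $\int\jv^4f_0\log^+(f_0/M)<\infty$. No smoothness is involved, and general solutions will be reached by approximation.

\begin{lemma}\label{lemma:entropy}
A regular solution remains regular at all times. The functions $H_0$ and $H_3$ are locally absolutely continuous, $\frac d{dt}H_0=-D$ and, with $m=\jv^3$,
\begin{equation}\label{eq:weighted}
\frac d{dt}H_3\le\int J(m'+m_*'-m)\,hf_*+\int J(m'-m)(f-M)(f_*-M_*).
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell_N(\sigma)=\min\{\log^+\sigma,N\}$ and $\ell=\ell_N(f/M)$. We have $\ell_N(\sigma_1\sigma_2)\le\ell_N(\sigma_1)+\ell_N(\sigma_2)$ and $\ell_N(\sigma_1)\le\ell_N(\sigma_2)+\sigma_1/\sigma_2$. Hence
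\begin{equation}\label{eq:subadd}
F\ell'\le F(\ell+\ell_*)+f'M_*'.
\end{equation}
Take $\beta(\sigma)=\int_0^\sigma\ell_N$ and, for the moment, $m=\jv^4$. By \eqref{eq:chain}, \eqref{eq:subadd} and \eqref{eq:povzner},
\[
\frac d{dt}\int mM\beta(f/M)\le\int J(m'+m_*'-m)F\ell+\int JmfM_*\le C\|f\|_5\Big(1+\int mf\ell\Big).
\]
Since $f\ell\le M\beta(f/M)+f$, Gronwall's lemma gives a bound that is uniform in $N$. So, with $\psi=\log(f/M)$, the integral $\int\jv^4f\psi^+$ is locally bounded in time. This proves the first assertion. It also bounds $\int\jv^3|\psi|Lf$, because $f\psi^-\le M$, and $\int\jv^3\psi^+Q^+$, because of \eqref{eq:subadd}.

Now apply \eqref{eq:chain} for $s=0$ and $s=3$, with $\beta(1)=0$ and $\beta'=\max\{-N,\min\{\log,N\}\}$. Integrate in time and let $N\to\infty$. Every term other than the one containing $\psi^-Q^+$ has a finite limit, and therefore so does that one, by monotone convergence. We obtain $\frac d{dt}H_s=\int\jv^s\psi Q$, with absolutely convergent integrals. For $s=0$ this equals $-D$, by \eqref{eq:weak}.

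For $s=3$ we use Young's inequality $\sigma\psi'\le\eta(\sigma)+e^{\psi'}-1$ with $\sigma=F/(MM_*)$. Setting $g=f-M$, it reads
\[
F\psi'\le hf_*+fh_*+gg_*+g'M_*'.
\]
On the other hand, $F\psi=(h+g)f_*$. Inserting both in $\int JF(m'\psi'-m\psi)$, and using the symmetries of $J$, we get \eqref{eq:weighted}.
\end{proof}

The next lemma says that a solution which produces little entropy is almost transported by the billiard flow. Working with $\sqrt f$ for this purpose is standard in the theory of hydrodynamic limits, see \cite{GSR}.

\begin{lemma}\label{lemma:transport}
If $f$ is a regular solution and $0\le t_1\le t_2\le4$, then
\[
\int\jv^{-1}\big|\sqrt{f(t_2)}-S_{t_2-t_1}\sqrt{f(t_1)}\big|^2\le C\int_{t_1}^{t_2}D\,dt.
\]
\end{lemma}
\begin{proof}
Let $e=\int_XJ(\sqrt{F'}-\sqrt F)^2dz_*$, so that $\int e\le2D$. Since $F'-F=(\sqrt{F'}-\sqrt F)^2+2\sqrt F(\sqrt{F'}-\sqrt F)$, we have $|Q|\le e+2\sqrt{Lfe}$. Fix a trajectory and let $\bar e$ be the integral of $e$ along it over $(t_1,t_2)$. If $\bar e=0$, then $f$ is constant on it. Otherwise,
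\[
\Big|\frac d{dt}\sqrt{f+\bar e}\Big|\le\frac e{2\sqrt{\bar e}}+\sqrt{Le}.
\]
Hence $\sqrt f$ changes by at most $C\sqrt{\jv\bar e}$, and we conclude by integrating over the trajectories.
\end{proof}

A head-on collision passes the whole energy of a fast particle to its partner, so \eqref{eq:povzner} has no negative term. We recover one as soon as there are partners in many directions.

\begin{lemma}\label{lemma:partners}
Let $\tilde M$ be any equilibrium, $s>2$ and $m=\jv^s$. There are $\varepsilon,C>0$, depending also on $\tilde M$ and $s$, such that if $f\ge0$ has mass one and $\|f-\tilde M\|_0\le\varepsilon$, then
\[
\int_XJ[m]f_*\,dz_*\le-C^{-1}\jv^{s+1}+C\big(\jv^s\|f\|_1+\jv\|f\|_s\big)\qquad\forall(x,v)\in X.
\]
\end{lemma}
\begin{proof}
For bounded $v$ this follows from \eqref{eq:povzner}. For large $v$, let $Y$ be the set of $(y,w)$ such that
\[
|w|<1,\qquad|y-x|<\delta_0,\qquad n\in\Gamma(x),\qquad\alpha\le|v\cdot n|/|v|\le1-\alpha.
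\]
If $\alpha>0$ is small, the measure of $Y$ is bounded below independently of $(x,v)$. We can thus choose $\varepsilon$ so that $\int_Y\tilde M\ge2\varepsilon$, and then $\int_Yf\ge\varepsilon$. On $Y$ we have $J\ge k_0(\alpha|v|-1)$, $|v'|\le|v_\perp|+1$ and $|w'|\le|v_n|+1$. As $s>2$, this gives $J[m]\le-C^{-1}\jv^{s+1}$. Outside $Y$ we use \eqref{eq:povzner}.
\end{proof}

\section{A Korn-type inequality for the entropy production}

In this section we study the linearized entropy production
\[
\cE(\phi)=\int\min\{J,1\}\,MM_*\,[\phi]^2.
\]
We need the nonlocal Korn inequality of peridynamics \cite{MD}, in a version that involves only pairs of points that see each other. We include its short proof.

\begin{lemma}\label{lemma:korn}
For $b\in L^2(\Omega)^d$ and $c\in L^2(\Omega)$,
\begin{align*}
\inf_{\bar b\in RM}\|b-\bar b\|_{L^2}^2&\le C\iint_G|(b(y)-b(x))\cdot n|^2\,dx\,dy,\\
\inf_{\bar c\in\R}\|c-\bar c\|_{L^2}^2&\le C\iint_G|c(y)-c(x)|^2\,dx\,dy.
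\end{align*}
Moreover, if $b$ and $c$ are merely measurable and the right-hand sides vanish, then $b\in RM$ and $c$ is constant.
\end{lemma}
\begin{proof}
We give the proof for $b$, the one for $c$ being simpler. Suppose that $(b(y)-b(x))\cdot(y-x)=0$ a.e.\ in $G$, and take a ball in $\Omega$ of diameter less than $r_0$. We can choose affinely independent points $y_0,\dots,y_d$ in it for which the identity holds for a.e.\ $x$ in the ball. By subtraction, each $b(x)\cdot(y_i-y_0)$ is affine in $x$. So $b$ is affine in the ball, and its gradient must be skew-symmetric. Rigid motions that agree on an open set are equal and $\Omega$ is connected, so $b\in RM$.

The quadratic form on the right-hand side is given by a compact integral operator plus multiplication by the matrix $2\int\mathbf 1_G(x,y)\,n\otimes n\,dy$. By \eqref{eq:cone} this matrix is uniformly positive definite. Hence the form is coercive on the orthogonal complement of its kernel, which is $RM$.
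\end{proof}

We denote by $\dist_M$ the distance in $L^2(M\,dz)$.

\begin{theorem}\label{thm:korn}
There is a constant $C$ such that $\dist_M(\phi,\cN)^2\le C\,\cE(\phi)$ for every $\phi\in L^2(M\,dz)$.
\end{theorem}
\begin{proof}
We can write $M=\rho(x)\gamma((v-\bar b(x))/\sqrt\theta)$, where $\bar b\in RM$, $\theta>0$, and $\rho$ is bounded above and below. The substitution $v\mapsto(v-\bar b(x))/\sqrt\theta$ preserves $\cN$ and, since $\bar b(x)\cdot n=\bar b(y)\cdot n$, it commutes with \eqref{eq:collision}. So we may assume that $M=\gamma(v)$.

Write $\phi_x=\phi(x,\cdot)$. For fixed $x,y,v_\perp,w_\perp$ we have $[\phi]=\varphi(w_n)-\varphi(v_n)$, where
\[
\varphi(\sigma)=\phi_x(v_\perp+\sigma n)-\phi_y(w_\perp+\sigma n).
\]
Given two real numbers, the points at distance at least one from both have Gaussian measure bounded below. By the triangle inequality, the variance of $\varphi$ is therefore at most
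\[
C\iint_{|\sigma-\tau|\ge1}|\varphi(\sigma)-\varphi(\tau)|^2\gamma(\sigma)\gamma(\tau)\,d\sigma\,d\tau.
\]
Now, $\varphi$ minus its mean is $I_n\phi_x-I_n\phi_y+(E_n-E_0)(\phi_x-\phi_y)$, and these three terms are orthogonal as functions of $(\sigma,v_\perp,w_\perp)$. Integrating, we obtain
\begin{equation}\label{eq:anova}
\iint_G\Big(\|I_n\phi_x\|_{L^2(\gamma)}^2+\|(E_n-E_0)(\phi_x-\phi_y)\|_{L^2(\gamma)}^2\Big)dx\,dy\le C\cE(\phi).
\end{equation}
By \eqref{eq:cone} and Lemma \ref{lemma:gauss}, the first term controls $\int_\Omega\|\phi_x-P\phi_x\|_{L^2(\gamma)}^2dx$. We may then replace $\phi_x$ by $P\phi_x=a(x)+b(x)\cdot v+c(x)|v|^2$ in the second term. Since $(E_n-E_0)P\phi_x=(b(x)\cdot n)v_n+c(x)(v_n^2-1)$, this gives
\[
\iint_G\big(|(b(y)-b(x))\cdot n|^2+|c(y)-c(x)|^2\big)\,dx\,dy\le C\cE(\phi),
\]
and Lemma \ref{lemma:korn} completes the proof.
\end{proof}

We can now return to the nonlinear equation. Since the colliding particles are at different points, the quadratic remainder $rr_*$ has norm exactly $W_0$ in $L^2(X\times X)$, and no pointwise bound on $f$ is needed.

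\begin{proposition}\label{prop:hellinger}
There are $\varepsilon,C>0$ such that every regular solution with $W_4\le\varepsilon$ on $[2,4]$ satisfies
\[
\int_2^4W_0\,dt\le C\int_2^4D\,dt.
\]
\end{proposition}
\begin{proof}
Let $\phi=r/\sqrt M$ and $\Xi=\int_2^4(D+W_0^2)\,dt$. From
\[
\sqrt{MM_*}\,[\phi]=(\sqrt{F'}-\sqrt F)-(r'r_*'-rr_*)
\]
we get $\cE(\phi)\le4D+8W_0^2$. Hence $\int_2^4\dist_M(\phi,\cN)^2dt\le C\Xi$, by Theorem \ref{thm:korn}. On $X_1$ the function $M$ is bounded above and below, so Lemma \ref{lemma:transport} gives
\[
\|\phi(t)-S_{t-2}\phi(2)\|_{L^2(X_1)}^2\le C\Xi,\qquad2\le t\le4.
\]
Lemma \ref{lemma:observ} then yields $\dist_1(\phi(t),\cI)^2\le C\Xi$, first for $t=2$ and then for all $t\in[2,4]$. The norms of $L^2(X_1)$ and $L^2(M\,dz)$ are equivalent on $\cN$, and so
\[
\int_2^4\dist_M(\phi,\cI)^2\,dt\le C\Xi.
\]
Finally, the conservation laws say that $2\int\phi\chi M=-\int r^2\chi$ for $\chi\in\cI$. Thus the projection of $\phi$ onto $\cI$ has squared norm at most $CW_2^2\le CW_0W_4$. Since $\int\phi^2M=W_0\le W_4$, we arrive at $\int_2^4W_0\le C\int_2^4D+C\varepsilon\int_2^4W_0$.
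\end{proof}

\section{A time-integrated Cercignani inequality}

The following theorem is the central estimate of the paper. Its proof uses two further facts: a solution that produces little entropy is close to $M$ (Lemma \ref{lemma:compactness}), and at bounded velocities the entropy is controlled by $D$ and $W_0$ (Lemma \ref{lemma:concentration}). Both are somewhat longer to prove, and we postpone them.

\begin{theorem}\label{thm:cercignani}
There is $\kappa\in(0,1)$, depending only on $\Omega$, $k$ and $M$, with the following property. For every $K>0$ there is $\delta>0$ such that every regular solution with $H_0(0)\le K$ satisfies
\begin{equation}\label{eq:cercignani}
\int_0^4D\,dt\ge\min\{\delta,\kappa H_0(0)\}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\varepsilon\in(0,1)$ be a number to be fixed independently of $K$, and let $\delta$ be given by Lemma \ref{lemma:compactness}. We may assume that $H_0(0)>0$ and $\int_0^4D\le\delta$, so that $W_4\le\varepsilon$ on $[1,4]$. On this interval
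\[
\|f-M\|_0\le2W_0^{1/2},\qquad\|f-M\|_4\le CW_0^{1/2}+W_4,\qquad\|f\|_4\le C.
\]

We first estimate the right-hand side of \eqref{eq:weighted}. If $\varepsilon$ is small, Lemma \ref{lemma:partners} with $s=3$ bounds the first term by $-C^{-1}H_4+CH_3$. Since $J|m'-m|\le C(\jv^4+\jw^4)$, the second term is at most
\[
C\|f-M\|_4\|f-M\|_0\le CH_0+C\varepsilon^{1/2}H_4.
\]
Using $H_3\le H_4^{3/4}H_0^{1/4}$ and decreasing $\varepsilon$, we get $\frac d{dt}H_3\le-C^{-1}H_4+CH_0$. As $H_0$ is nonincreasing, the same interpolation shows that $Z=H_3/H_0(0)$ satisfies
\[
\frac{dZ}{dt}\le-C^{-1}Z^{4/3}+C\qquad\text{on }[1,4].
\]
As in the usual proof of moment production \cite{De93}, it follows that $Z\le C$ on $[2,4]$, whatever the value of $Z(1)$. We can therefore fix $A\ge1$, depending only on $\Omega$, $k$ and $M$, such that
\[
\int_{|v|>A}h\le A^{-3}H_3\le\tfrac12H_0(0)\qquad\text{on }[2,4].
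\]

Now we take $\varepsilon$ so small that Proposition \ref{prop:hellinger} and Lemma \ref{lemma:concentration}, for this $A$, also apply. Then
\[
H_0(4)\le\int_2^3H_0\,dt\le\tfrac12H_0(0)+C\int_2^4(D+W_0)\,dt\le\tfrac12H_0(0)+C\int_2^4D\,dt.
\]
Since $H_0(0)=H_0(4)+\int_0^4D\,dt$, we conclude that $H_0(0)\le C\int_0^4D\,dt$.
\end{proof}

Let us prove the two remaining lemmas. The first one follows the general scheme of \cite{De90,Li}, with the regularity of the gain term replaced by a direct Fourier argument.

\begin{lemma}\label{lemma:compactness}
Given $K,\varepsilon>0$, there is $\delta>0$ such that every regular solution with $H_0(0)\le K$ and $\int_0^4D\,dt\le\delta$ satisfies $W_4\le\varepsilon$ on $[1,4]$.
\end{lemma}
\begin{proof}
Let $f_j$ be regular solutions with entropy at most $K$ and $\int_0^4D(f_j)\,dt\to0$. It suffices to show that, along a subsequence, $\|f_j(t)-M\|_4\to0$ uniformly on $[1,4]$.

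By the bounds on entropy and energy, the families $\{f_j(t)\}$ and $\{F_j(t)\}$ are uniformly integrable and tight. Let $u_j=\sqrt{f_j}$. From Lemma \ref{lemma:transport} and tightness,
\begin{equation}\label{eq:a}
\sup_{0\le t\le4}\|u_j(t)-S_tu_j(0)\|_{L^2(X)}\to0.
\end{equation}
Moreover,
\begin{equation}\label{eq:b}
\int_0^4\int_{G\times\R^{2d}}\big(\sqrt{F_j}-\sqrt{F_j'}\big)^2\to0.
\end{equation}
Indeed, the part of this integral where $|(w-v)\cdot n|\ge\sigma$ is bounded by $2(k_0\sigma)^{-1}\int_0^4D(f_j)$, and the rest is uniformly small for small $\sigma$.

\smallskip
\emph{The weak limit.} Passing to a subsequence, $u_j(0)\rightharpoonup u_0\ge0$ in $L^2(X)$. If $u_0$ were zero, $f_j(0)$ would tend to zero locally in measure, and thus in $L^1$. Hence $u_0\ne0$. By \eqref{eq:a}, $u_j(t)\rightharpoonup u(t):=S_tu_0$, uniformly in $t$. Tensor products of weakly convergent sequences converge weakly, so \eqref{eq:b} gives
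\begin{equation}\label{eq:product}
uu_*=u'u_*'\qquad\text{a.e.\ in }G\times\R^{2d},
\end{equation}
for a.e.\ $t$, and then for every $t\in[0,4]$ by continuity.

Fix $t$ and write $u_x=u(t,x,\cdot)$. For a.e.\ $x$ with $u_x\ne0$, there is a set of points $y$ of positive measure such that $u_y\ne0$ and \eqref{eq:product} holds for a.e.\ $(v,w)$. As the collision map is orthogonal, the same identity holds for the smooth positive functions $\tilde u_x=u_x*\gamma$ and $\tilde u_y=u_y*\gamma$. For $w=0$ it reads $\tilde u_x(v)\tilde u_y(0)=\tilde u_x(v_\perp)\tilde u_y(v_nn)$, so $\log\tilde u_x$ splits along $n$. By Lemma \ref{lemma:split}, $\tilde u_x$ is an isotropic Gaussian. Taking Fourier transforms, so is $u_x\in L^2(\R^d)$.

Thus, for every $t$, the indicator function of $\{u(t)>0\}$ does not depend on $v$. It is transported by $S_t$, so by Lemma \ref{lemma:invariants} it is identically one. We can then write $\log u(t)=a(x)+b(x)\cdot v+c(x)|v|^2$, and \eqref{eq:product} becomes
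\[
(b(y)-b(x))\cdot n\,(v_n-w_n)+(c(y)-c(x))(v_n^2-w_n^2)=0.
\]
By Lemma \ref{lemma:korn}, $b\in RM$ and $c$ is constant in $x$. A second application of Lemma \ref{lemma:invariants} shows that $\tilde M:=u_0^2$ is an equilibrium. In particular, $u(t)=u_0$.

\smallskip
\emph{Strong convergence.} Let $B\subset\Omega$ be a ball of diameter less than $r_0$. We denote by $\hat u_j$ the unitary Fourier transform in velocity. The Fourier transform in $(v,w)$ commutes with the collision map, which now acts on pairs of frequencies $(\xi,\xi_*)$. If $|\xi|\ge\Lambda$ and $|\xi_*|\le1$, then one of the two frequencies after the collision, call it $\tilde\xi$, satisfies
\[
|\tilde\xi|\ge\Lambda/2,\qquad\min\{|\tilde\xi_n|,|\tilde\xi_\perp|\}\le1.
\]
Given $\tilde\xi$ and the position of the corresponding particle, this confines the other particle to a subset of $B$ of measure $O(1/\Lambda)$, on which $f_j$ has uniformly small mass. Therefore
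\[
\Big(\int_B\int_{|\xi|\ge\Lambda}|\hat u_j|^2\Big)\Big(\int_B\int_{|\xi|\le1}|\hat u_j|^2\Big)\le2\int_{G\times\R^{2d}}\big(\sqrt{F_j}-\sqrt{F_j'}\big)^2+\omega(\Lambda),
\]
where $\omega(\Lambda)\to0$ as $\Lambda\to\infty$, uniformly in $j$ and $t$. By weak convergence to $\sqrt{\tilde M}$, the second factor is bounded below for large $j$, uniformly in $t$. Hence, by \eqref{eq:b},
\begin{equation}\label{eq:c}
\lim_{\Lambda\to\infty}\limsup_{j\to\infty}\int_0^4\int_B\int_{|\xi|\ge\Lambda}|\hat u_j|^2=0.
\end{equation}

We transfer this property to the variable $x$, as in the averaging lemmas \cite{GLPS}. Let $\vartheta\in C_c^\infty(B\times\R^d)$ and $g_j=\vartheta u_j(0)$. If $\tau$ is small and $0<t<\tau$, then $\vartheta(x-tv,v)$ is supported in $B\times\R^d$, and by \eqref{eq:a}
\[
g_j(x-tv,v)=\vartheta(x-tv,v)\,u_j(t,x,v)+o(1)\qquad\text{in }L^2.
\]
Property \eqref{eq:c} expresses equicontinuity under translations in $v$, so it is preserved by multiplication by smooth cut-offs. If $\tilde g_j(p,\xi)$ is the Fourier transform of $g_j$ in both variables, we deduce that
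\[
\lim_{\Lambda\to\infty}\limsup_{j\to\infty}\iint|\tilde g_j(p,\xi)|^2\,\big|\{t\in(0,\tau):|\xi-tp|\ge\Lambda\}\big|\,dp\,d\xi=0.
\]
The last set has measure at least $\tau/2$ whenever $|p|\ge4\Lambda/\tau$ or $|\xi|\ge5\Lambda$. By the Riesz--Kolmogorov theorem, $g_j$ is relatively compact in $L^2$. Together with uniform integrability, tightness and \eqref{eq:a}, this proves that $\|f_j(t)-\tilde M\|_0\to0$ uniformly on $[0,4]$.

\smallskip
\emph{No loss of energy.} For large $j$, Lemma \ref{lemma:partners} with $s=5$ gives
\[
\frac d{dt}\|f_j\|_5\le-C^{-1}\|f_j\|_6+C\|f_j\|_5\le-C^{-1}\|f_j\|_5^{6/5}+C\|f_j\|_5
\]
on $[0,4]$, where $C$ depends on $\tilde M$ but not on $j$. So $\|f_j\|_5$ is uniformly bounded on $[1,4]$, and $\|f_j(t)-\tilde M\|_4\to0$ uniformly there. Then $\int(\tilde M-M)\chi=0$ for all $\chi\in\cI$, and $\tilde M=M$ by Proposition \ref{prop:existence}.
\end{proof}

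It remains to control concentrations, which carry a lot of entropy and little mass. A collision may share a concentration between the two outgoing particles instead of dissipating it. We therefore follow both of them until their positions and velocities have become spread out, in the spirit of the estimates for iterated gain terms in \cite{Ab}.

\begin{lemma}\label{lemma:concentration}
For every $A\ge1$ there are $\varepsilon,C>0$, depending also on $A$, such that every regular solution with $W_0\le\varepsilon$ on $[2,4]$ satisfies
\[
\int_2^3\int_{|v|\le A}h\,dz\,dt\le C\int_2^4(D+W_0)\,dt.
\]
\end{lemma}
\begin{proof}
Let $\Lambda=\max\{1,4\sup M\}$. On $\{f\ge\Lambda\}$ we have $f\le4r^2$, and for $|v|\le A$ we have $h\le Cr^2+\mathbf 1_{\{f\ge\Lambda\}}f\log f$. Define
\[
\mu_0=\mathbf 1_{\{2\le t\le3,\ |v|\le A,\ f\ge\Lambda\}}\,f\,dt\,dz,\qquad I(\mu)=\int\log^+f\,d\mu.
\]
The mass $\fm$ of $\mu_0$ is at most $4\int_2^3W_0\,dt$. So it is enough to prove that
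\[
I(\mu_0)\le C\Xi,\qquad\text{where}\quad\Xi=\fm+\int_2^4D\,dt.
\]
All the measures $\mu$ that appear below are absolutely continuous measures on $[2,4]\times X$, of mass $\fm$ and with bounded velocities. We write $\mu\lesssim g$ if the density of $\mu$ is at most $Cg$. Since $\int\log^+f\,dz\le1$,
\begin{equation}\label{eq:end}
\mu\lesssim\fm\quad\Longrightarrow\quad I(\mu)\le C\fm.
\end{equation}
We will reach this situation by means of two operations.

\smallskip
\emph{Flight.} Given a small $\tau>0$, let $\cF\mu$ be the image of $\mu$ under $(t,z)\mapsto(t+s,\Phi_sz)$, averaged over $s\in(\tau,2\tau)$. As $L$ is bounded for bounded velocities, integrating the equation along trajectories gives, for $0\le s\le1$,
\[
f(t,z)\le Cf(t+s,\Phi_sz),\qquad\int_0^1Q^+(t-s,\Phi_{-s}z)\,ds\le Cf(t,z).
\]
Consequently,
\begin{equation}\label{eq:flight}
I(\mu)\le I(\cF\mu)+C\fm,\qquad\text{and}\qquad\cF\mu\lesssim f\ \text{ if }\ \mu\lesssim f\ \text{ or }\ \mu\lesssim Q^+.
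\end{equation}

\smallskip
\emph{Collision.} We describe a partner of $z=(x,v)$ by parameters $(\zeta,\sigma,q)$, where
\[
y=x+\zeta,\qquad w=v+\sigma n+q,\qquad n=\zeta/|\zeta|,\qquad q\perp n.
\]
Then $v'=v+\sigma n$ and $w'=v+q$. Let $\mu\lesssim f$. Suppose that to each $z$ in the support of $\mu$ we assign a set of partners $Y(z)$, of fixed positive measure, on which $J\ge k_0$ and $w$ is bounded. For bounded velocities, the set $\{f<M/4\}$ has measure at most $CW_0$. So, if $\varepsilon$ is small, the subset $Y_t(z)\subset Y(z)$ where $f_*\ge M_*/4$ has at least half of the measure of $Y(z)$. Hence
\[
\tilde\mu:=\mu(dt,dz)\,\frac{\mathbf 1_{Y_t(z)}\,dz_*}{|Y_t(z)|}\lesssim JF.
\]
Let $\mu'$ and $\mu_*'$ be the distributions of $(t,x,v')$ and $(t,y,w')$ under $\tilde\mu$. Both are $\lesssim Q^+$. Since $f=(F/F')f'f_*'/f_*$, we have $\tilde\mu$-a.e.
\[
\log^+f\le\log^+\frac F{F'}+\log^+f'+\log^+f_*'+C,\qquad\log^+\frac F{F'}\le1+\frac{\Psi(F,F')}F.
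\]
Integrating, we obtain
\begin{equation}\label{eq:coll}
I(\mu)\le I(\mu')+I(\mu_*')+C\Xi.
\end{equation}

\smallskip
\emph{Leaving the wall.} We apply a collision to $\mu_0$. We take $n$ in the cap concentric with $\Gamma(x)$ and of half its aperture, and
\[
\delta_0/2<|\zeta|<\delta_0,\qquad\sigma_0<\sigma<\sigma_0+1,\qquad|q|<1.
\]
Here $\sigma_0\ge1$ is so large, in terms of $A$, that $|v'|\ge1$ and $v'/|v'|\in\Gamma(x)$. We then apply a flight with a small $\tau\le\frac14$. By \eqref{eq:cone}, the first particle moves inside the cone and ends at distance at least $c_0\tau$ from the wall, while the second one stays at distance at least $c_0\delta_0/4$. Thus $\cF\mu_0'$ and $\cF\mu_{0*}'$ are $\lesssim f$ and are supported in
\[
\{t\le\tfrac72,\ \dist(x,\partial\Omega)\ge\delta_1\},
\]
for some $\delta_1>0$. By \eqref{eq:coll} and \eqref{eq:flight}, it only remains to show that $I(\mu)\le C\Xi$ when $\mu$ is either of these two measures.

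\smallskip
\emph{Spreading in the interior.} From now on we use the partners
\[
\delta_2<|\zeta|<2\delta_2,\qquad1<\sigma<2,\qquad1<|q|<2,\qquad\text{where }\delta_2=\tfrac14\min\{\delta_1,r_0\}.
\]
We also take a new $\tau\le\frac1{12}$, so small that three flights cover a total distance less than $\delta_1/4$. Then no particle reaches the wall. Let $\mu_1=\cF\mu$ and $\mu_2=\cF\mu_1'$. Both are $\lesssim f$, so \eqref{eq:flight} and \eqref{eq:coll} give
\[
I(\mu)\le I(\mu_2')+I(\cF\mu_{1*}')+I(\cF\mu_{2*}')+C\Xi.
\]
By \eqref{eq:end}, it suffices to check that the three measures on the right are $\lesssim\fm$. For this purpose we may let the partners be uniformly distributed on all of $Y(z)$, since the original measures are at most four times the resulting ones. The flight times and the triples $(\zeta,\sigma,q)$ are then independent of each other and of the initial state $(t,x,v)$. We show that, given the initial state, each final state has a bounded density.

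For $\mu_2'$, put $p_i=\sigma_in_i$. By polar coordinates, these vectors have bounded densities in $\R^d$. The final state is
\[
\big(t+s_1+s_2,\ \ x+(s_1+s_2)v+s_2p_1,\ \ v+p_1+p_2\big).
\]
For fixed $s_1$, this is a triangular function of $(s_2,p_1,p_2)$ with Jacobian $s_2^d\ge\tau^d$. So it has a bounded density.

For the other two measures, let $(t,x,v)$ be the state before the flight $s$ that precedes the collision, and let $s'$ be the flight of the partner after it. The final state is
\[
\big(t+s+s',\ \ x+(s+s')v+\zeta+s'q,\ \ v+q\big).
\]
Given $(s',\zeta,q)$, the time $s+s'$ has a bounded density, so we only need a bounded density for $(\zeta+s'q,q)$. The law of $(\zeta,q)$ is invariant under orthogonal maps, and $|\zeta|$ and $|q|$ are independent, with bounded densities supported away from zero. Hence $q$ has a bounded density in $\R^d$ and, given $q$, the vector $\zeta$ has a bounded density in the hyperplane $q^\perp$. Since $s'q$ is independent of $\zeta$ given $q$, and has a bounded density on the line $\R q$, the proof is complete.
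\end{proof}

\section{The exponential $H$-theorem on Lipschitz domains}

We finally remove the regularity assumption and state our main result.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $k$ be a symmetric kernel satisfying \eqref{eq:k}, and let $M$ be an equilibrium of mass one. There exists $\lambda=\lambda(\Omega,k,M)>0$ and, for each $K>0$, a constant $C=C(\Omega,k,M,K)$ with the following property. If $f_0\ge0$ has mass one, $\|f_0\|_4<\infty$, its equilibrium is $M$ and $H(f_0|M)\le K$, then the solution of \eqref{eq:kinetic}, \eqref{eq:specular}, \eqref{eq:Q} satisfies
\[
\tfrac12\|f(t)-M\|_{L^1(X)}^2\le H(f(t)|M)\le Ce^{-\lambda t}H(f_0|M)\qquad\forall t\ge0.
\]
\end{theorem}
\begin{proof}
The first inequality is Pinsker's. For the second, let $\kappa$ and $\delta$ be given by Theorem \ref{thm:cercignani} for the bound $K+1$, and suppose first that $f$ is regular, with initial entropy at most $K+1$. By Lemma \ref{lemma:entropy}, we can apply \eqref{eq:cercignani} on each interval $[4i,4i+4]$. On each of them, the entropy either drops by at least $\delta$ or is multiplied by at most $1-\kappa$. The first alternative occurs at most $(K+1)/\delta$ times, so
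\begin{equation}\label{eq:final}
H(f(t)|M)\le(1-\kappa)^{\frac t4-1-\frac{K+1}\delta}\,H(f_0|M).
\end{equation}

If $f$ is not regular, let $g_j=\min\{f_0,jM\}$ and $\theta_j=\|f_0-g_j\|_4^{1/2}$, so that $\theta_j>0$ and $\theta_j\to0$. We define
\[
f_0^j=(1-\theta_j)g_j+\theta_jM(1+\chi_j\mathbf 1_{X_1}),
\]
where $\chi_j\in\cI$ is determined by
\[
\theta_j\int_{X_1}M\chi_j\chi=(1-\theta_j)\int(f_0-g_j)\chi\qquad\forall\chi\in\cI.
\]
Then $\chi_j=O(\theta_j)$ uniformly on $X_1$. For large $j$ we have $0\le f_0^j\le(j+1)M$, so the corresponding solution $f^j$ is regular, and by construction its equilibrium is $M$. Moreover, $\|f_0^j-f_0\|_4\to0$. Since $\eta$ is convex and $\eta(\min\{\sigma,j\})\le\eta(\sigma)$, we also have $H(f_0^j|M)\le H(f_0|M)+o(1)$. By Proposition \ref{prop:existence}, $f^j(t)\to f(t)$ in $L^1(X)$, and \eqref{eq:final} passes to the limit by Fatou's lemma.
\end{proof}

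\begin{remark}
The fourth moment serves only to construct the solution, and the constants do not depend on it. On the other hand, $\lambda$ and $C$ are not explicit, since several steps use compactness. We also have no control of them as $r_0\to0$, so the theorem gives no information on the Boltzmann equation itself.
\end{remark}

\end{document}
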